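\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Bc}{\mathcal{B}^{\infty}_c}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of Furstenberg discretization]{A short proof of Furstenberg discretization with moment control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a cocompact lattice in a locally compact group $G$, and let $\eta$ be a spread-out probability measure on $G$ whose density is bounded and compactly supported. Anderson-Sackaney, de Laat, Samei and Wiersma proved that $\eta$ has a fully supported Furstenberg discretization to $\Gamma$ with finite moments of all orders for every subadditive function on $G$. We give an elementary proof of this theorem. The discretization is read off from the Neumann series of an explicit positive operator, and a single norm estimate gives both its existence and a finite exponential moment. No recurrence, stopping times or induction on the order of the moment are needed. By duality, the same operator shows that the Poisson boundary is preserved.
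\end{abstract}

\maketitle

\section{Introduction}

Since Furstenberg's work on the Poisson formula \cite{Fur63}, random walks have served to compare a locally compact group with its lattices. The comparison is made through stationary measures: one looks for a random walk on the lattice that keeps all stationary measures of a given random walk on the ambient group.

To be specific, let $\eta$ be a probability measure on a locally compact second countable group $G$. A standard probability space $(X,\xi)$ with a measurable $G$-action is $(G,\eta)$-\textbf{stationary} if $\eta*\xi=\xi$. We work with the class $\Bc(G)$ of non-degenerate probability measures on $G$ that have a bounded, compactly supported density; the terminology is recalled in Section \ref{sec:prelim}.

\begin{defn}
A \textbf{Furstenberg discretization} of $\eta$ to a lattice $\Gamma$ in $G$ is a non-degenerate probability measure $\mu$ on $\Gamma$ that satisfies $\mu*\xi=\xi$ for all $(G,\eta)$-stationary spaces $(X,\xi)$.
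\end{defn}

Such measures were first constructed by Furstenberg \cite{Fur71}; see also \cite[Proposition VI.4.1]{Mar}. The counterpart for Brownian motion was developed by Lyons and Sullivan \cite{LS} and refined, among others, by Ballmann and Ledrappier \cite{BL}. In order to apply limit theorems to the discretized walk, one has to know how fast $\mu$ decays. For cocompact lattices, Anderson-Sackaney, de Laat, Samei and Wiersma showed that all moments of $\mu$ can be made finite \cite[Theorems 1.5 and 6.4]{ALSW}. The purpose of this article is to give a short proof of their theorem, in the following stronger form.

\begin{thm}\label{T:main}
Let $\Gamma$ be a cocompact lattice in $G$, and let $\eta\in\Bc(G)$. Then $\eta$ has a Furstenberg discretization $\mu$ with $\supp\mu=\Gamma$ such that, for every subadditive function $\sg$ on $G$,
\[
\sum_{\gamma\in\Gamma}e^{a\sg(\gamma)}\mu(\gamma)<\infty\quad\text{for some } a>0.
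\]
In particular, $\sum_{\gamma\in\Gamma}\sg(\gamma)^m\mu(\gamma)<\infty$ for every $m\in\N$.
\end{thm}

The expanded statement \cite[Theorem 6.4]{ALSW} also contains an integral formula for $\mu$, which we recover in Theorem \ref{T:expanded}. As a by-product, our measure $\mu$ has the same Poisson boundary as $\eta$ (Theorem \ref{T:Poisson}).

The idea is as follows. Let $\psi$ be the density of $\eta*\eta$, and let $\theta$ be the density of a geometrically weighted average of the powers of $\eta$. Both fix every $\eta$-stationary measure. Stationarity under $\mu$ therefore follows from any identity of the form
\begin{equation}\label{Eq:key}
\phi-\phi*\theta=\eps\,(\psi-\mu*\psi),\qquad \phi\in L^1(G),\ \eps>0.
\end{equation}
Take a compact set $K$ with $\Gamma K=G$, put $Tf(\gamma)=\int_{\gamma K}f\,ds$, and try $\mu=T\phi$. Then \eqref{Eq:key} reads $(I-R)\phi=\eps\psi$, where
\[
Rf=f*\theta-\eps\,(Tf)*\psi .
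\]
Since $\theta>0$ everywhere, $R$ is a positive operator for small $\eps$, and then its norm on $L^1(G)$ is at most $1-\eps$. The norm stays below $1$ when we insert a weight $e^{a\sg}$ with $a$ small. Summing the Neumann series finishes the proof.

Let us compare this with the two existing proofs known to us. Both follow the scheme of Furstenberg and Lyons--Sullivan, in which part of a measure is repeatedly split off and moved to the lattice. So does ours, and our $T$ and $R$ are modelled on the operators $T$ and $S$ of \cite[Section 6]{ALSW}. There, the number of steps of the walk and the proportion that is split off both depend on the position. Constructing these two functions takes a lemma of Margulis, a semicontinuity argument and the weak$^*$ decay of convolution powers on noncompact groups. The moments are then obtained one at a time, by an induction that uses two-sided weighted bounds for $T$. Here the two functions are replaced by the fixed density $\theta$ and the constant $\eps$, and the induction disappears.

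The second proof is due to Derimay \cite[Theorem 1 and Corollary 2]{Der}, who already obtained exponential moments for cocompact lattices, as well as the equality of the Poisson boundaries. We do not claim these conclusions as new. He first passes to a measure satisfying a Harnack-type condition. He then alternates the splitting with balayage onto a neighbourhood of $\Gamma$, which rests on Harris recurrence and optional stopping, and he treats the moments by a separate argument. Our splitting is possible at every point of $G$, so that there is no return time to control, and existence and decay come from the same inequality. On the other hand, Derimay's method also applies to non-cocompact lattices and to some measures with heavier tails, which we do not consider.

Finally, the devices that we combine have a history in the theory of Markov chains. Minorizing a resolvent and summing the powers of the residual kernel are classical techniques there; see Neveu \cite{Nev} and Nummelin \cite{Num}. Residual kernels are studied in weighted norms by Herv\'e and Ledoux \cite{HL}. For stationary actions, the strictly positive density of $\sum_n2^{-n}\eta^{*n}$ appears, for instance, in \cite[Section 3.2]{BHO}. No result from any of the works mentioned above is used in our proof.

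\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Following the standing convention of \cite{ALSW}, we take $G$ to be locally compact and second countable. We write $ds$ for a left Haar measure. A \textbf{cocompact lattice} is a discrete subgroup $\Gamma$ with $\Gamma K=G$ for some compact set $K$. It is countable and meets every compact set in a finite set.

A probability measure $\eta$ on $G$ is \textbf{non-degenerate} if the semigroup generated by $\supp\eta$ is dense. In that case, every non-empty open set has positive $\eta^{*n}$-measure for some $n\geq1$.

\subsection{Convolution}

We identify $f\in L^1(G)$ with the measure $f\,ds$, and we regard elements of $\ell^1(\Gamma)$ as measures on $G$. For a finite measure $\lambda$ on $G$, we have
\[
(\lambda*f)(x)=\int_G f(s^{-1}x)\,d\lambda(s).
\]
This function belongs to $C_0(G)$ whenever $f$ does. The convolution of two bounded, compactly supported measurable functions belongs to $C_c(G)$. If $G$ acts measurably on $(X,\xi)$, then $\lambda*\xi=\int_G s\xi\,d\lambda(s)$, and Fubini's theorem gives $(\lambda_1*\lambda_2)*\xi=\lambda_1*(\lambda_2*\xi)$.

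\subsection{Subadditive functions and weights}

A locally bounded measurable function $\sg\colon G\to[0,\infty)$ is \textbf{subadditive} if $\sg(st)\leq\sg(s)+\sg(t)$ for all $s,t\in G$. For $a\geq0$, the weight $\om=e^{a\sg}$ is then locally bounded and satisfies
\begin{equation}\label{Eq:weight}
1\leq\om(st)\leq\om(s)\om(t)\qquad(s,t\in G).
\end{equation}
The Banach space $L^1(G,\om)$, with norm $\|f\|_{1,\om}=\int_G|f|\,\om\,ds$, is continuously included in $L^1(G)$.

\section{Furstenberg discretizations with exponential moments}\label{sec:proof}

Fix a cocompact lattice $\Gamma$ in $G$ and a measure $\eta\in\Bc(G)$. Define two probability densities by
\[
\psi:=\eta*\eta\in C_c(G),\qquad \theta:=\sum_{n=0}^\infty 2^{-n-1}\,\eta^{*n}*\psi\in C_0(G).
\]
The series converges uniformly, since $\|\eta^{*n}*\psi\|_\infty\leq\|\psi\|_\infty$. If $\xi$ is $\eta$-stationary, then $\psi*\xi=\theta*\xi=\xi$.

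\begin{lem}\label{L:theta}
We have $\theta>0$ everywhere. Moreover, $\int_G\theta\,e^{a\sg}\,ds\to1$ as $a\to0^+$, for every subadditive function $\sg$.
\end{lem}

\begin{proof}
For $x\in G$, the set $\{s:\psi(s^{-1}x)>0\}$ is open and non-empty. It has positive $\eta^{*n}$-measure for some $n$, and then $(\eta^{*n}*\psi)(x)>0$. If $\sg\leq C$ on $\supp\eta$, then $\sg\leq(n+2)C$ on $(\supp\eta)^{n+2}$. Hence, as $a\to0^+$,
\[
1\leq\int_G\theta\,e^{a\sg}\,ds\leq\sum_{n=0}^\infty2^{-n-1}e^{a(n+2)C}\longrightarrow1.\qedhere
\]
\end{proof}

To pass from $G$ to $\Gamma$, fix a bounded Borel function $u\geq0$ on $G$ that vanishes outside a compact set $K$ and satisfies
\begin{equation}\label{Eq:u}
c:=\inf_{s\in G}\,\sum_{\gamma\in\Gamma}u(\gamma^{-1}s)>0.
\end{equation}
For Theorem \ref{T:main}, it is enough to take $u=1_K$ with $\Gamma K=G$. The sum in \eqref{Eq:u} has at most $|\Gamma\cap KK^{-1}|$ non-zero terms, so it is bounded by a constant $M$ independent of $s$. Thus
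\[
Tf(\gamma):=\int_G u(\gamma^{-1}s)f(s)\,ds
\]
defines a bounded operator $T\colon L^1(G)\to\ell^1(\Gamma)$. The next proposition proves Theorem \ref{T:main}.

\begin{prop}\label{P:main}
There is a continuous, strictly positive function $\phi\in L^1(G)$ such that $\mu:=T\phi$ has all the properties stated in Theorem \ref{T:main}.
\end{prop}

\begin{proof}
For $s,t\in G$, put
\[
b_s(t):=\sum_{\gamma\in\Gamma}u(\gamma^{-1}s)\,\psi(\gamma^{-1}st).
\]
Each $b_s$ is non-negative, has integral at least $c$, is bounded by $M\|\psi\|_\infty$, and vanishes outside the compact set $K^{-1}\supp\psi$. By Lemma \ref{L:theta}, $\theta$ has a positive minimum on this set. So there is $\eps>0$ such that
\[
k_s(t):=\theta(t)-\eps\,b_s(t)>0\qquad\text{for all } s,t\in G.
\]
Define a positive operator $R$ on $L^1(G)$ by
\begin{equation}\label{Eq:R}
Rf(x):=\int_G f(s)\,k_s(s^{-1}x)\,ds=(f*\theta)(x)-\eps\,\big((Tf)*\psi\big)(x).
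\end{equation}
For any weight $\om=e^{a\sg}$, we have $\int_G b_s\,\om\,dt\geq c$. Therefore, by \eqref{Eq:weight},
\begin{equation}\label{Eq:contraction}
\|Rf\|_{1,\om}\leq\int_G|f(s)|\,\om(s)\int_G k_s(t)\,\om(t)\,dt\,ds
\leq\big(\|\theta\|_{1,\om}-\eps c\big)\,\|f\|_{1,\om}.
\end{equation}

Taking $\om=1$, we see that $R$ has norm less than $1$ on $L^1(G)$. We may thus set
\begin{equation}\label{Eq:phi}
\phi:=\eps\sum_{n=0}^\infty R^n\psi\in L^1(G),\qquad\mu:=T\phi\in\ell^1(\Gamma).
\end{equation}
Then $\phi$ is non-negative and non-zero, and
\begin{equation}\label{Eq:fixed}
\phi=\eps\psi+R\phi=\eps\psi+\phi*\theta-\eps\,\mu*\psi.
\end{equation}
The right-hand side is continuous, and we take it as our representative of $\phi$. Since $k_s>0$, we have $\phi\geq R\phi>0$ everywhere. By \eqref{Eq:u}, $u$ is not a null function, so $\mu(\gamma)>0$ for all $\gamma\in\Gamma$. Integrating \eqref{Eq:fixed} over $G$ gives $\mu(\Gamma)=1$. Convolving \eqref{Eq:fixed} with an $\eta$-stationary measure $\xi$ gives
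\[
\phi*\xi=\eps\,\xi+\phi*\xi-\eps\,\mu*\xi,
\]
that is, $\mu*\xi=\xi$.

Finally, let $\sg$ be any subadditive function. By Lemma \ref{L:theta}, there is $a>0$ such that $\om=e^{a\sg}$ satisfies $\|\theta\|_{1,\om}<1+\eps c$. By \eqref{Eq:contraction}, the series in \eqref{Eq:phi} then also converges in $L^1(G,\om)$. As $u(\gamma^{-1}s)\neq0$ implies $\gamma\in sK^{-1}$, we conclude that
\[
\sum_{\gamma\in\Gamma}\om(\gamma)\mu(\gamma)
=\int_G\sum_{\gamma\in\Gamma}\om(\gamma)\,u(\gamma^{-1}s)\,\phi(s)\,ds
\leq M\Big(\sup_{K^{-1}}\om\Big)\|\phi\|_{1,\om}<\infty.
\]
All moments are finite because $\sg^m\leq m!\,a^{-m}\om$.
\end{proof}

The expanded version of the theorem corresponds to a particular choice of $u$.

\begin{thm}\label{T:expanded}
Let $\Gamma$ be a cocompact lattice in $G$, and let $\eta\in\Bc(G)$. Let $W$ be a relatively compact Borel set with $G=\bigsqcup_{\gamma\in\Gamma}\gamma W$, let $\mu_0$ be a finitely supported probability measure on $\Gamma$, and let $\tau\colon G\to(0,1]$ be a Borel function such that $1/\tau$ is locally bounded. Then there is a probability measure $\mu$ on $\Gamma$ with the following properties.
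\begin{enumerate}[(i)]
\item It is a Furstenberg discretization of $\eta$, and $\supp\mu=\Gamma$.
\item For some continuous, strictly positive $\phi\in L^1(G)$,
\[
\mu(\gamma)=\sum_{\gamma_1\in\Gamma}\int_W\mu_0(\gamma_1^{-1}\gamma)\,\tau(\gamma^{-1}\gamma_1s)\,\phi(\gamma_1s)\,ds\qquad(\gamma\in\Gamma).
\]
\item It has a finite exponential moment, and hence finite moments of all orders, with respect to every subadditive function on $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $u(\gamma s):=\mu_0(\gamma^{-1})\,\tau(\gamma s)$ for $\gamma\in\Gamma$ and $s\in W$. Then $0\leq u\leq1$, and $u$ vanishes outside the compact set $K=(\supp\mu_0)^{-1}\overline{W}$. Since $\mu_0$ has mass $1$, condition \eqref{Eq:u} holds with $c\geq\inf_K\tau>0$. Proposition \ref{P:main} gives (i) and (iii). Splitting the integral $\mu(\gamma)=\int_Gu(\gamma^{-1}s)\phi(s)\,ds$ over the sets $\gamma_1W$ gives (ii).
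\end{proof}

\begin{rem}
Theorem \ref{T:expanded} contains all three parts of \cite[Theorem 6.4]{ALSW}. Fundamental domains are taken to be relatively compact there as well; see the proof of \cite[Proposition 6.3]{ALSW}. The functions $\tau$ in that statement take values in $(0,1]$ and are reciprocals of weights, which are Borel and locally bounded by definition. They are therefore among those allowed above, and so is $\tau=1$.
\end{rem}

\section{Preservation of the Poisson boundary}

This section is a complement and plays no role in the preceding proofs. Let $H^\infty(G,\eta)$ be the space of bounded Borel functions $H$ on $G$ with $H(s)=\int_GH(st)\,d\eta(t)$ for all $s\in G$, and define $H^\infty(\Gamma,\mu)$ likewise. Since $\eta$ has a density, the supremum norm and the $L^\infty$-norm agree on $H^\infty(G,\eta)$. The \textbf{Poisson boundary} of $(G,\eta)$ is the stationary space $(X,\xi)$ for which $F\mapsto\big(s\mapsto\int_XF(sx)\,d\xi(x)\big)$ maps $L^\infty(X,\xi)$ isometrically onto $H^\infty(G,\eta)$; see \cite[Theorem 2.11]{BS}.

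\begin{thm}\label{T:Poisson}
Let $\mu$ be given by \eqref{Eq:phi}. Then restriction to $\Gamma$ maps $H^\infty(G,\eta)$ isometrically onto $H^\infty(\Gamma,\mu)$. Consequently, the Poisson boundary of $(G,\eta)$, viewed as a $\Gamma$-space, is the Poisson boundary of $(\Gamma,\mu)$.
\end{thm}

\begin{proof}
The operator $E:=\eps T(I-R)^{-1}\colon L^1(G)\to\ell^1(\Gamma)$ is positive and commutes with left translation by $\Gamma$. Since $E\psi=\mu$, we have
\begin{equation}\label{Eq:E}
E(\lambda*\psi)=\lambda*\mu\qquad(\lambda\in\ell^1(\Gamma)).
\end{equation}
We write $\la\cdot,\cdot\ra$ for the pairing of measures with functions.

Let $H\in H^\infty(G,\eta)$. By \eqref{Eq:R}, $\la(I-R)f,H\ra=\eps\la Tf,H|_\Gamma\ra$ for all $f\in L^1(G)$, which means that $H=E^*(H|_\Gamma)$. Pairing this with $\delta_\gamma*\psi$ and using \eqref{Eq:E} shows that $H|_\Gamma\in H^\infty(\Gamma,\mu)$. The case $H=1$ gives $E^*1=1$, so the positive operator $E^*$ has norm $1$. Hence restriction is isometric.

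Conversely, let $h\in H^\infty(\Gamma,\mu)$, and put $H:=E^*h\in L^\infty(G)$. By \eqref{Eq:E}, we have $\la\lambda*\psi,H\ra=\la\lambda,h\ra$ for all $\lambda\in\ell^1(\Gamma)$. Thus, for $f\in L^1(G)$,
\[
\la f-f*\theta,H\ra=\la(I-R)f,H\ra-\eps\la(Tf)*\psi,H\ra=\eps\la Tf,h\ra-\eps\la Tf,h\ra=0.
\]
The definition of $\theta$ gives $(2\delta_e-\eta)*\theta=\eta*\eta$, and therefore
\[
(2\delta_e-\eta)*(\delta_e-\theta)=(2\delta_e+\eta)*(\delta_e-\eta).
\]
As $2\delta_e+\eta$ is invertible under convolution, it follows that $\la g-g*\eta,H\ra=0$ for all $g\in L^1(G)$. So $s\mapsto\int_GH(st)\,d\eta(t)$ is a representative of $H$ that lies in $H^\infty(G,\eta)$. Its value at $\gamma\in\Gamma$ is $\la\delta_\gamma*\psi,H\ra=h(\gamma)$.
\end{proof}

\end{document}
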